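\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\Tr}{\mathrm{Tr}\,}

\begin{document}
\title{Winding Lattices and the Spectrum of Supermembranes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We analyze the regularized $D=11$ Supermembrane of any positive genus wrapped on any flat torus. Discreteness of its spectrum has so far been derived from a nonzero central charge carried by a minimal immersion. We show that neither is needed. String-like spikes are controlled by the rank of the lattice of winding vectors. The potential grows at least quadratically in every truncation to analytic modes if and only if this rank is at least three. In the Coulomb gauge the threshold is two, and the $SU(N)$ regularization has the same threshold. In these cases the spectrum is discrete, even when all central charges vanish. When bosons and fermions are truncated to the same modes, we prove discreteness for every winding, including the trivial one. Finally, for truncations in eigenfunctions of the Laplacian we obtain the exact leading asymptotics of the eigenvalues. All results concern a finite cutoff, and we show that the quadratic bound cannot be made uniform in it.
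\end{abstract}

\section{Introduction}

The $SU(N)$ regularization \cite{dWHN} of the $D=11$ Supermembrane \cite{BST} in Minkowski space has spectrum $[0,\infty)$ \cite{dWLN}, because states escape along string-like spikes. It was argued in \cite{dWPP} that winding does not remove these spikes. However, for a toroidal membrane wrapped on $T^2$ with nonzero central charge, the $SU(N)$ model of \cite{GR} has discrete spectrum \cite{BGMR,BGR1}, and so does the ``top-down'' truncation to finitely many Fourier modes \cite{BGR3}. The heat kernel of the first model has finite trace \cite{BRheat}, and the large $N$ limit of its semiclassical spectrum was recently obtained in \cite{GLR}.

Bellor\'{\i}n and Restuccia \cite{BR1} extended the discreteness statement to genus two and target $T^4$, and later to genus $g$ and target $T^{2g}$ \cite{BR2}, see also \cite{GPR}. In these works the matrix of central charges is a nonzero multiple of the symplectic matrix. The fields are expanded around a holomorphic minimal immersion, which leads to a symplectic noncommutative Yang-Mills theory \cite{MOR}. The spectral statement of \cite{BR1} rests on an appeal to the genus one proof, whose matrices and gauge condition are built from the Fourier modes of the torus. The growth of the eigenvalues has been estimated by comparison with a harmonic oscillator, and the question of a sharp estimate was raised in \cite{BGMR}.

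Here we remove the hypotheses on the genus, the torus, the central charge and the immersion. We find the exact topological condition under which the regularized potential has no spikes. It involves only the rank of the lattice generated by the winding vectors, and it is strictly weaker than having a central charge. We then show that a mode truncation which treats bosons and fermions alike has discrete spectrum in all winding sectors, and we compute its Weyl law. Section 2 contains the geometry, section 3 defines the Hamiltonians and states the results, and sections 4 to 6 prove them.

\section{Winding sectors and first integrals}

Let $\M$ be a closed, connected, oriented surface of genus $g$ with a real analytic metric, whose area form $\Omega$ has total mass one. We write
\[ df\wedge df'=\{f,f'\}\,\Omega\,,\qquad \langle f,f'\rangle=\int_\M ff'\,\Omega\,,\qquad \|f\|^2=\langle f,f\rangle\,. \]
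The transverse target space is the quotient of $\R^9$ by any discrete group of translations. For a map $X$ from $\M$ to this space, the periods $\oint dX$ form a lattice $L\subset\R^9$. We call it the winding lattice and denote its rank by $\rho$. If $2\pi e_1,\ldots,2\pi e_\rho$ is a basis of $L$, the Hodge decomposition gives, after removing the center of mass,
\begin{equation}
X=\hat X+x\,,\qquad \hat X=\sum_{a=1}^\rho e_a\vartheta^a\,. \label{hodge}
\end{equation}
The one-forms $d\vartheta^a$ are harmonic, hence analytic, with periods in $2\pi\Z$. The field $x$ is single valued with zero mean. A winding sector is a choice of $d\hat X$.

The central charges $Z^{ij}=\int_\M dX^i\wedge dX^j$ form a matrix of rank at most $\rho$. Thus $Z\neq0$ implies $\rho\geq2$, and the sector of \cite{BR1} has $\rho=4$. The converse fails. If the periods vanish on the $b$-cycles of a canonical homology basis, then $Z=0$ while $\rho$ can be as large as $\min(g,9)$. We do not assume that $\hat X$ is an immersion. For $\rho=2$ and $g\geq2$ it never is one, since it would be a covering of a two-torus.

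The winding will enter through a property of multivalued first integrals. Let $h$ be a nonconstant analytic function on $\M$. Let $\mathcal{R}$ be the ring of functions on the universal cover $\widetilde\M$ of the form $f/|\nabla h|^{2l}$, with $f$ analytic and $l\geq0$ an integer.

\medskip\noindent\textbf{Lemma.} \emph{Let $\Phi$ be a vector with components in $\mathcal{R}$ such that $dh\wedge d\Phi=0$. Let $\delta_1,\delta_2$ be deck transformations with $\Phi\circ\delta_a=\Phi+\mu_a$, where $\mu_1,\mu_2$ are single valued on $\M$. Then $\mu_1$ and $\mu_2$ are linearly dependent over $\Z$.}
\medskip

We prove this by counting the branches of $\Phi$ as a function of $h$. Being analytic, $h$ has finitely many critical values. Over an open interval $I$ between two consecutive ones it is a trivial fibration. Each component of $h^{-1}(I)\subset\widetilde\M$ is therefore the product of $I$ and a connected curve, and on it $\Phi=\varphi(h)$ with $\varphi$ analytic on $I$. We call the pair $(I,\varphi)$ a \emph{sheet}. Different components may give the same sheet.

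Around every point of $\M$ outside a finite set there are analytic coordinates $(y,z)$, centered at the point, in which
\begin{equation}
h=c\pm y^k\,,\qquad k\geq1\,. \label{normal}
\end{equation}
Indeed, factor the germ of $h-h(p)$ at any point $p$ into powers of distinct irreducible germs $f_j$. The reduced germ $\prod f_j$ has at most an isolated singular zero. So at each nearby zero other than $p$ exactly one $f_j$ vanishes, with $df_j\neq0$, and (\ref{normal}) follows. Nearby points on other levels are regular. The exceptional points thus cannot accumulate.

We call two sheets \emph{adjacent at $c$} if they come from the two sides $y>0$ and $y<0$ of a small chart (\ref{normal}) in $\widetilde\M$, with $c$ a critical value. We claim that at each end $c$ of $I$, a sheet $(I,\varphi)$ is adjacent to at most one other sheet.

In the chart, $|\nabla h|^2$ is $y^{2k-2}$ times a positive analytic function, and $\Phi$ does not depend on $z$. Hence $\Phi$ is a convergent Laurent series in $y$ with finitely many negative powers. We may assume that our sheet comes from $y>0$. Then $\varphi$ is a series in powers of $|h-c|^{1/k}$. Let $k_0$ be the least common denominator of the exponents of $|h-c|$ which actually occur. It divides $k$, and with $w=y^{k/k_0}$ we have throughout the chart
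\begin{equation}
h=c\pm w^{k_0}\,,\qquad \Phi=\sum_j b_jw^j\,. \label{puiseux}
\end{equation}
The sign, the integer $k_0$ and the $b_j$ are determined by the sheet and by $c$, whatever the chart. If $k/k_0$ is even, then $w>0$ on both sides and the other side gives the same sheet. If it is odd, the other side is given by (\ref{puiseux}) with $w<0$. This fixes its interval and its function near $c$, and hence the whole sheet by analyticity. The claim follows.

Now take $p\in\widetilde\M$ on a regular level. Join it to $\delta_1p$ and to $\delta_2p$ by paths which avoid the exceptional points and cross the critical levels transversally, at most $B$ times each. Translates of these paths join $p$ to $\delta_1^a\delta_2^bp$, for $0\leq a,b\leq R$, with at most $2BR$ crossings. Every sheet has at most two neighbours, so these $(R+1)^2$ points carry at most $4BR+1$ different sheets. For large $R$ two of them, $(a,b)\neq(a',b')$, carry the same one. Then $\Phi\circ\delta_1^a\delta_2^b=\Phi\circ\delta_1^{a'}\delta_2^{b'}$ near $p$, that is,
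\[ (a-a')\mu_1+(b-b')\mu_2=0 \]
near $p$. By analyticity this holds everywhere, and the lemma is proved.

\section{Regularized Hamiltonians of compactified membranes}

The bosonic potential in the light cone gauge is \cite{dWHN}
\begin{equation}
V(x)=\frac14\sum_{i,j=1}^9\|F^{ij}\|^2\,,\qquad F^{ij}=\{X^i,X^j\}\,. \label{pot}
\end{equation}
With $D_i=\{\hat X^i,\cdot\,\}$, the decomposition (\ref{hodge}) gives
\begin{equation}
F^{ij}=\{\hat X^i,\hat X^j\}+\mathcal{F}^{ij}\,,\qquad
\mathcal{F}^{ij}=D_ix^j-D_jx^i+\{x^i,x^j\}\,. \label{curv}
\end{equation}
The components of $\mathcal{F}$ are the curvature, the covariant derivatives and the brackets of scalars of the noncommutative theory in \cite{MOR,BR1}. In place of the axial gauge of \cite{GR} we will sometimes use the Coulomb gauge
\begin{equation}
\sum_i D_i^{T}x^i=0\,, \label{gauge}
\end{equation}
where $T$ denotes the transpose. On functions $D_i^T=-D_i$. This condition makes sense in any genus. It says that $x$ is orthogonal to the gauge variations $\{\hat X,\xi\}$ of the background.

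The first regularization is the \emph{mode truncation}, studied in genus one in \cite{BGR3}. We restrict $x$ to a space $\E$ of smooth $\R^9$-valued functions with zero mean, of finite dimension $\nu$, with norm $|x|^2=\sum_i\|x^i\|^2$. The fermions are expanded in an orthonormal basis $Y_1,\ldots,Y_n$ of a space $S$ of smooth real functions with zero mean. Their components $\theta^A_\alpha$, $\alpha=1,\ldots,16$, are hermitian matrices of size $2^{8n}$ with anticommutators $\delta^{AB}\delta_{\alpha\beta}$. The Hamiltonian on $L^2(\E)\otimes\mathbb{C}^{2^{8n}}$ is
\begin{gather}
H=H_B+V_F\,,\qquad H_B=-\frac12\Delta+V\,, \label{ham}\\
V_F=\frac{\im}{2}\,\gamma^i_{\alpha\beta}\,T^i_{AB}\,\theta^A_\alpha\theta^B_\beta\,,\qquad
T^i_{AB}=\langle Y_A,\{X^i,Y_B\}\rangle\,. \label{ferm}
\end{gather}
Here the $\gamma^i$ are the real symmetric $SO(9)$ Dirac matrices and repeated indices are summed. The matrices $T^i$ are antisymmetric because $dX^i$ is closed. The main example of $S$ is the span $S_\Lambda$ of the nonconstant eigenfunctions of the Laplacian with eigenvalue at most $\Lambda^2$.

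The second regularization is the \emph{$SU(N)$ model}, $N\geq2$, for which we follow the prescription of \cite{GR}. The $x^i$ become traceless hermitian matrices, with
\[ \langle f,f'\rangle=N^{-1}\mathrm{tr}\,ff'\,,\qquad \{f,f'\}=[f,f']/\im\hbar\,, \]
where $\hbar>0$ is of order $1/N$. In the identity $\{\vartheta^a,f\}=-\im\{e^{\im\vartheta^a},f\}e^{-\im\vartheta^a}$ one replaces $e^{\im\vartheta^a}$ by a unitary matrix $U_a$. This gives
\begin{equation}
D_i=\sum_a e_a^i\nabla_a\,,\qquad \nabla_af=\hbar^{-1}\left(f-U_afU_a^{-1}\right). \label{nabla}
\end{equation}
In genus one the $U_a$ are the clock and shift matrices. In higher genus one may take the unitary parts of the Berezin-Toeplitz matrices \cite{BMS} of $e^{\im\vartheta^a}$, but we allow any unitaries. The Hamiltonian is (\ref{ham}) with $V=\frac14\sum\|\mathcal{F}^{ij}\|^2$, with $\E$ the space of solutions of (\ref{gauge}), and with $V_F$ any hermitian matrix which is affine in $x$.

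From now on $c$ and $C$ denote positive constants. They may change from line to line and, unless we say otherwise, depend on the regularization. Operator inequalities are meant as forms on smooth states of compact support. In both regularizations
\begin{equation}
\pm V_F\leq C(1+|x|)\,. \label{linear}
\end{equation}
As in \cite{BGR1,BGR3}, the absence of string-like spikes is expressed by
\begin{equation}
V(x)\geq c|x|^2-C\qquad\text{for all }x\in\E\,. \label{quad}
\end{equation}
Together, (\ref{linear}) and (\ref{quad}) imply
\begin{equation}
H\geq c\,(H_B+|x|)-C\,. \label{key}
\end{equation}
Whenever (\ref{key}) holds, the Friedrichs extension of $H$ has compact resolvent, by Rellich's criterion. Its spectrum then consists of isolated eigenvalues of finite multiplicity.

Our results are the following.

\begin{itemize}
\item[i)] \emph{The $SU(N)$ model satisfies (\ref{quad}) if and only if $U_1,\ldots,U_\rho$ act irreducibly on $\mathbb{C}^N$. Irreducible choices are open and dense when $\rho\geq2$, and there are none when $\rho\leq1$.}

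\item[ii)] \emph{The mode truncation satisfies (\ref{quad}) for every space $\E$ of analytic fields if and only if $\rho\geq3$. It does so for every space of analytic fields obeying (\ref{gauge}) if and only if $\rho\geq2$.}

\item[iii)] \emph{Let $g\geq1$ and $\E=S^9$, and suppose that $(Y_1,\ldots,Y_n):\M\to\R^n$ is an immersion. Then in every winding sector $H\geq\frac14\sum(Z^{ij})^2$ and (\ref{key}) holds.}

\item[iv)] \emph{There is a $\Lambda_0$, depending only on $\M$ and its metric, with the following property. Let $S=S_\Lambda$ with $\Lambda\geq\Lambda_0$, and let $\E\subset S^9$ have dimension $\nu\geq7n$. If (\ref{key}) holds, the number of eigenvalues of $H$ below $\lambda$ satisfies, as $\lambda\to\infty$,}
\begin{equation}
\mathcal{N}(\lambda)\sim\frac{2^{8n}J}{(2\pi)^{\nu/2}\,\Gamma(1+3\nu/4)}\;\lambda^{3\nu/4}\,,\qquad
J=\int_\E e^{-\frac14\sum\|\{x^i,x^j\}\|^2}dx<\infty\,. \label{weyl}
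\end{equation}
\end{itemize}

The spectrum is thus discrete whenever i) or ii) gives (\ref{quad}), and always in iii). The space $S_\Lambda$ consists of analytic functions. It immerses $\M$ for large $\Lambda$, because finite sums of eigenfunctions are dense in $C^1$. For $g\geq1$, then, (\ref{weyl}) applies to $\E=S_\Lambda^9$ in every sector. For $\rho\geq3$ it also applies after imposing up to $2n$ arbitrary linear gauge conditions. For $\rho=2$ it applies to the solutions of (\ref{gauge}) in $S_\Lambda^9$, since the seven directions orthogonal to $L$ are unconstrained.

In general these regularizations break the area preserving diffeomorphisms. As in \cite{BGR1,BGR3}, the object of study is the Schr\"odinger operator on the linear space $\E$. The bound (\ref{key}) survives the addition of nonnegative terms, such as those obtained in \cite{BGR1} by solving the Gauss constraint. It also survives restriction to a subspace of states, such as those supported in a cone.

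One may also use $\mathcal{F}$ instead of $F$ in the mode truncation, as in the Yang-Mills Hamiltonian of \cite{BR1}. This changes $\sqrt V$ by a bounded amount, so ii) is unaffected. The proofs of iii) and iv) apply unchanged, with the lower bound in iii) replaced by $H\geq0$.

\section{Absence of string-like spikes}

In this section we prove i) and ii), and then show that (\ref{quad}) is lost when the cutoff is removed.

We begin with the $SU(N)$ model. The $e_a$ are linearly independent, so there is a $w\in\R^9$ with $w\cdot e_a=1$ for all $a$. Conjugation by $U_a$ is an isometry, so (\ref{nabla}) gives $\langle f,\nabla_af\rangle=\frac\hbar2\|\nabla_af\|^2$. We contract $\mathcal{F}^{ij}$ with $w^ix^j$. The term $D_jx^i$ drops out by (\ref{gauge}) and the commutator drops out by cyclicity of the trace. What remains is
\[ \sum_{i,j}w^i\langle x^j,\mathcal{F}^{ij}\rangle=\frac\hbar2\sum_{a,j}\|\nabla_ax^j\|^2\geq\frac\hbar2\,\lambda_1|x|^2\,, \]
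where $\lambda_1$ is the lowest eigenvalue of $\sum_a\nabla_a^T\nabla_a$ on traceless hermitian matrices. By the Cauchy-Schwarz inequality the left side is at most $2|w||x|\sqrt V$. Therefore
\begin{equation}
V(x)\geq\left(\frac{\hbar\lambda_1}{4|w|}\right)^2|x|^2\,.
\end{equation}
If the $U_a$ act irreducibly, $\lambda_1>0$ by Schur's lemma. Otherwise they commute with some traceless hermitian $f\neq0$, and the line $x=(tf,0,\ldots,0)$ satisfies (\ref{gauge}) and $V=0$.

A single unitary is never irreducible. For $\rho\geq2$, an arbitrarily small perturbation gives $U_1$ a simple spectrum and makes all entries of $U_2$ nonzero in the eigenbasis of $U_1$. Such a pair is irreducible. The condition $\lambda_1>0$ is open, so i) is proved.

We turn to the mode truncation. Suppose that $\E$ consists of analytic fields and that (\ref{quad}) fails. We will deduce that $\rho\leq2$, and that $\rho\leq1$ if (\ref{gauge}) holds on $\E$. The function
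\begin{equation}
V_s(u)=s^4V(u/s)=\frac14\sum_{i,j}\left\|\{u^i+s\hat X^i,u^j+s\hat X^j\}\right\|^2 \label{scaled}
\end{equation}
is a polynomial in $(s,u)\in\R\times\E$. Since (\ref{quad}) fails, there are $x_l\in\E$ with $|x_l|\to\infty$ and $V(x_l)/|x_l|^2\to0$. Hence the set
\[ \left\{(u,s,\eta):\ |u|^2=1\,,\ V_s(u)=s^2\eta\,,\ s>0\right\} \]
has a point $(u_0,0,0)$ in its closure. The curve selection lemma \cite[Lemma 3.1]{Milnor} states that a limit point of a set defined by polynomial equations and strict polynomial inequalities is the initial point of a real analytic arc which otherwise lies in the set. We take such an arc $(u(\epsilon),s(\epsilon),\eta(\epsilon))$ and reparametrize it so that $s=\epsilon^q$, with $q\geq1$ an integer.

Put $\Psi=u(\epsilon)+\epsilon^q\hat X$, a power series in $\epsilon$ whose coefficients are analytic on $\widetilde\M$. Since $\eta\to0$, the brackets $\{\Psi^i,\Psi^j\}$ are $o(\epsilon^q)$. Thus
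\begin{equation}
d\Psi^i\wedge d\Psi^j=0\quad\bmod\epsilon^{q+1}\,. \label{rankone}
\end{equation}
The field $u_0$ has norm one and zero mean, so one of its components, say $h=u_0^1$, is not constant. We use this $h$ in section 2, and compute modulo $\epsilon^{q+1}$ with coefficients in $\mathcal{R}$.

Let $v=\nabla h/|\nabla h|^2$. The series $v(\Psi^1)=1+O(\epsilon)$ is single valued and invertible. So $\partial=v/v(\Psi^1)$ is a single valued vector field with $\partial\Psi^1=1$. If $d\Psi^1\wedge d\phi=0$, contraction with $\partial$ gives $d\phi=(\partial\phi)\,d\Psi^1$, and the exterior derivative of this equation gives $d\Psi^1\wedge d(\partial\phi)=0$. Starting from (\ref{rankone}) we obtain by induction
\begin{equation}
d(\partial^k\Psi)=(\partial^{k+1}\Psi)\,d\Psi^1\,,\qquad k\geq0\,. \label{induct}
\end{equation}
Formally $\Psi$ is a function of $\Psi^1$, and we use Taylor's formula to evaluate this function at $h$:
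\begin{equation}
G=\sum_{k\geq0}\frac{(h-\Psi^1)^k}{k!}\,\partial^k\Psi\,. \label{taylor}
\end{equation}
The sum is finite because $h-\Psi^1=O(\epsilon)$. By (\ref{induct}) the terms of $dG$ proportional to $d\Psi^1$ cancel in pairs, leaving
\[ dG=\sum_{k\geq0}\frac{(h-\Psi^1)^k}{k!}\,(\partial^{k+1}\Psi)\,dh\,. \]
The coefficient $\Phi$ of $\epsilon^q$ in $G$ therefore satisfies $dh\wedge d\Phi=0$.

Consider a deck transformation with period $m\in L$. It adds $\epsilon^qm$ to $\Psi$ and fixes $\partial^k\Psi$ for $k\geq1$. Only the terms $k=0,1$ of (\ref{taylor}) change modulo $\epsilon^{q+1}$, and we find
\begin{equation}
\Phi\mapsto\Phi+\mu(m)\,,\qquad \mu(m)=m-m^1\tau\,,\qquad \tau=v(u_0)\,.
\end{equation}
The vector $\tau$ is single valued, and $du_0=\tau\,dh$ by (\ref{induct}). By the lemma, the group $\mu(L)$ has rank at most one. If $\mu(m)=0$ with $m\neq0$, then $m^1\neq0$ and $\tau=m/m^1$ is constant. So the kernel of $\mu$ lies on a line, and since $L$ is discrete it has rank at most one. We conclude that $\rho\leq2$.

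Assume now that (\ref{gauge}) holds on $\E$. If $\mu$ is injective we already have $\rho\leq1$. If not, $\tau$ is constant, and (\ref{gauge}) for $u_0$ reads $d(\tau\cdot\hat X)\wedge dh=0$. We may then apply the lemma to the ten-component vector $(\Phi,\tau\cdot\hat X)$. Its shift is $(\mu(m),\tau\cdot m)$. This is injective in $m$, because the kernel of $\mu$ is parallel to $\tau$. Again $\rho\leq1$.

To complete ii) we exhibit lines in the space of analytic fields along which $V$ is constant. Mean values are understood to be subtracted. For $\rho=0$ take $x=(tf,0,\ldots,0)$ with any nonconstant analytic $f$. For $\rho=1$ take the same line with $f=\cos\vartheta^1$. Both lines obey (\ref{gauge}). For $\rho=2$ and no gauge condition take the shear $x=t\,e_1\cos\vartheta^2$, which leaves every $F^{ij}$ unchanged. This proves ii).

The constants in (\ref{quad}) must depend on the cutoff, even in the sector studied in \cite{BGR3}. Let $\M$ be the square torus with angles $\sigma^1,\sigma^2$, and let $\hat X=(\sigma^1,\sigma^2,0,\ldots,0)$. Choose a smooth odd periodic function $a$ with $a(\sigma)=-\sigma$ for $|\sigma|<\delta$. Choose a smooth $b\neq0$ with zero mean, supported in $|\sigma^1|,|\sigma^2|<\delta$, and put
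\begin{equation}
x_t=\left(a(\sigma^1),\,a(\sigma^2),\,t\,b,\,0,\ldots,0\right). \label{spike}
\end{equation}
Both $X^1$ and $X^2$ are constant near the support of $b$, so $V(x_t)$ does not depend on $t$. This is a spike of the kind described in \cite{dWPP}. It obeys (\ref{gauge}). It also obeys the axial gauge of \cite{GR,BGR2}, in which $x^1$ depends only on $\sigma^1$ and $x^2$ has zero average in $\sigma^2$. Its Fourier partial sums obey both gauges and converge in $C^1$. A bound (\ref{quad}) with constants independent of the cutoff would thus hold for all $x_t$, which is impossible. In particular (\ref{spike}) is a counterexample to the quadratic bound for the unregularized potential stated as Theorem 1 of \cite{BGR2}.

\section{Discrete spectrum for arbitrary winding}

We now prove iii), where the potential may have flat valleys. The truncated Hamiltonian is a sum of squares of supercharges, plus the part of the potential carried by the discarded modes. We will show that the zero point energy of this second part confines the system.

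Let $\Pi$ be the orthogonal projection onto $S$. Write $x^i=x^{iA}Y_A$, $p_{iA}=-\im\,\partial/\partial x^{iA}$ and $F^{ij}_A=\langle Y_A,F^{ij}\rangle$. We truncate the supercharges of \cite{dWHN} to
\[ Q_\alpha=(M_A)_{\alpha\beta}\,\theta^A_\beta\,,\qquad M_A=p_{iA}\gamma^i-\frac12F_A^{ij}\gamma^{ij}\,, \]
where $\gamma^{ij}=\frac12[\gamma^i,\gamma^j]$. These symmetric operators need not satisfy the supersymmetry algebra, since the projected bracket need not obey the Jacobi identity. The sum of their squares can be computed without that identity. The anticommutation relations give
\begin{equation}
\sum_\alpha Q_\alpha^2=\frac12\sum_{A,\alpha,\beta}(M_A)_{\alpha\beta}^2
+\frac12\left[(M_A)_{\alpha\beta},(M_B)_{\alpha\delta}\right]\theta^A_\beta\theta^B_\delta\,. \label{squares}
\end{equation}
The matrices $\gamma^i$ and $\gamma^{ij}$, $i<j$, are mutually orthogonal with squared Hilbert-Schmidt norm $16$. The first term is therefore $-8\Delta+4\sum_{i,j}\|\Pi F^{ij}\|^2$. For the second we use
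\[ \frac{\partial F^{ij}_B}{\partial x^{kA}}=\delta^{ik}T^j_{AB}-\delta^{jk}T^i_{AB}\,,\qquad \sum_i\gamma^i\gamma^{ij}=8\gamma^j\,. \]
Each of the two cross terms in the commutator, summed over $\alpha$, equals $8\im\,\gamma^j_{\beta\delta}T^j_{AB}$. So the second term of (\ref{squares}) is $16V_F$, and
\begin{equation}
H=\frac1{16}\sum_\alpha Q_\alpha^2+V_\perp\geq V_\perp\,,\qquad V_\perp=\frac14\sum_{i,j}\|(1-\Pi)F^{ij}\|^2\,. \label{split}
\end{equation}
Constants are orthogonal to $S$, and the mean of $F^{ij}$ is $Z^{ij}$. Hence $V_\perp\geq\frac14\sum(Z^{ij})^2$, which is the first assertion of iii).

For a function $f$ with single valued differential, define $K(f):S\to L^2(\M)$ by $K(f)Y=(1-\Pi)\{f,Y\}$. We claim that
\begin{equation}
\|K(f)\|\geq c\|f\|\qquad\text{for }f\in S\,. \label{inj}
\end{equation}
By finite dimensionality it is enough to exclude $K(f)=0$ with $f\neq0$. In that case the nonzero vector field $\{f,\cdot\,\}$ acts on the $Y_A$ by a constant antisymmetric matrix. It thus preserves $\sum_A dY_A\otimes dY_A$, which is a Riemannian metric by the immersion hypothesis. A nonzero Killing field on a connected surface generates a rotation around each of its zeros, so these are isolated and have index $+1$. There is at least one zero, at the maximum of $f$. The Poincar\'e-Hopf theorem then gives $2-2g>0$, contrary to $g\geq1$. This proves (\ref{inj}).

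Next we apply to $V_\perp$ the zero point energy argument of Simon and L\"uscher \cite{Simon,Luscher}. Read the indices modulo $9$. As a function of $x^{i+1}$, the vector $(1-\Pi)F^{i,i+1}$ is affine with linear part $K(X^i)$. We keep only its component along a leading singular direction of $K(X^i)$. The ground state energy of a one-dimensional oscillator then gives, for $\epsilon>0$,
\[ -\epsilon\Delta_{x^{i+1}}+\|(1-\Pi)F^{i,i+1}\|^2\geq\sqrt\epsilon\,\|K(X^i)\|\geq\sqrt\epsilon\left(c\|x^i\|-C\right). \]
In the last step we used $K(X^i)=K(x^i)+K(\hat X^i)$ and (\ref{inj}). Summing over $i$,
\begin{equation}
-\frac\epsilon4\Delta+\frac12V_\perp\geq\sqrt\epsilon\,(c|x|-C)\,, \label{zero}
\end{equation}
with constants independent of $\epsilon$. For $\epsilon\leq\frac12$ we write $H=\epsilon H+(1-\epsilon)H$ and use (\ref{split}), (\ref{zero}) and (\ref{linear}):
\[ H\geq\epsilon(H_B+V_F)+\frac12V_\perp\geq\frac\epsilon2H_B+\sqrt\epsilon\,(c|x|-C)-\epsilon\,C(1+|x|)\,. \]
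For small $\epsilon$ the coefficient of $|x|$ is positive. This is (\ref{key}), and iii) is proved.

The hypothesis $g\geq1$ cannot be dropped. On the round sphere the three harmonics of degree one define an immersion and close under the bracket. In that case $H$ is the $SU(2)$ Hamiltonian of \cite{dWLN}, whose spectrum is $[0,\infty)$.

\section{Distribution of the eigenvalues}

We finally prove iv). The main point is that the valleys of the quartic potential are too thin to contribute at leading order.

Let $\kappa$ be the largest dimension of a centralizer $\{Y\in S_\Lambda:\{f,Y\}=0\}$, over all nonzero $f\in S_\Lambda$. We first show that
\begin{equation}
\kappa\leq C\Lambda\,, \label{kappa}
\end{equation}
with constants in this step independent of $\Lambda\geq1$. Near a regular point $p$ of $f$, every element of the centralizer is an analytic function of $f$. If the centralizer has dimension $\kappa$, then together with the constants it spans a space of dimension $\kappa+1$. This space contains a $\phi$ with $\|\phi\|=1$ which vanishes at $p$ to order at least $\kappa$.

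The order of vanishing is bounded by a standard argument, compare \cite{JL}. For an analytic metric, the normalized eigenfunctions with eigenvalue at most $\Lambda^2$ extend holomorphically to a fixed complex neighbourhood of $\M$, where they are bounded by $Ce^{C\Lambda}$ \cite{DF,Zelditch}. So $|\phi|\leq A=C\sqrt{n+1}\,e^{C\Lambda}$ there. By the Schwarz lemma, $|\phi|\leq2^{-\kappa}A$ on a complex ball of fixed radius around $p$. Hadamard's three circles theorem, applied along chains of a bounded number of balls, gives $|\phi|\leq2^{-c\kappa}A$ on all of $\M$. Hence $2^{c\kappa}\leq A$. Since $n\sim\Lambda^2/4\pi$ by Weyl's law on $\M$, (\ref{kappa}) follows. We choose $\Lambda_0$ so that $16\kappa<5n$ for $\Lambda\geq\Lambda_0$, and fix such a $\Lambda$.

Write (\ref{scaled}) as $V_s(u)=\frac12\|B_s(u)\|^2$, where $B_s(u)$ is the list of brackets with $i<j$. Let $u\in\E$ be nonzero, say $u^1\neq0$. On variations $w$ with $w^1=0$, the $(1,j)$ components of the differential of $B_0$ at $u$ are $\{u^1,w^j\}$. On $S^9$ this differential thus has rank at least $8(n-\kappa)$, and its kernel has dimension at most $n+8\kappa$. Its rank on $\E$ is at least
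\[ r=\nu-n-8\kappa\,,\qquad\text{and}\qquad 2r-\nu\geq5n-16\kappa>0\,. \]
Near $u$, and for small $s$, we can therefore use $r$ linear functionals of $B_s$ as part of a coordinate system on $\E$, with Jacobian bounded below uniformly in $s$. By compactness of the shell $1\leq|u|\leq2$, there is an $s_0>0$ such that
\[ \mathrm{vol}\left\{1\leq|u|\leq2:\ \|B_s(u)\|\leq\eta\right\}\leq C\eta^r\qquad\text{for }0\leq s\leq s_0\,,\ \eta>0\,. \]
Now $V_s(Ru)=R^4V_{s/R}(u)$. For $a>0$ and $R\geq1$, the integral of $e^{-aV_s}$ over $R\leq|u|\leq2R$ is consequently at most $C_aR^{\nu-2r}$. Summing over dyadic shells,
\begin{equation}
\int_{|u|\geq R}e^{-aV_s(u)}du\leq C_aR^{\nu-2r}\,,\qquad 0\leq s\leq s_0\,. \label{tail}
\end{equation}
In particular $J=\int_\E e^{-V_0}$ is finite.

We use two standard facts, see \cite{SimonBook}. Let $W\geq0$ be continuous on $\R^\nu$, and let $\Delta_O$ be the Dirichlet Laplacian of an open set $O$. The Golden-Thompson-Symanzik inequality states that
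\begin{equation}
\Tr e^{\frac\beta2\Delta_O-W}\leq(2\pi\beta)^{-\nu/2}\int_Oe^{-W}\,. \label{GT}
\end{equation}
Moreover, when $O$ is a ball the ratio of the two sides tends to one as $\beta\to0$.

With $s=t^{1/4}$ and $x=u/s$, the operator $tH$ is unitarily equivalent to
\[ H_t=-\frac12t^{3/2}\Delta_u+V_s(u)+tV_F(u/s)\,. \]
By (\ref{linear}), its potential tends to $V_0$ uniformly on bounded sets as $t\to0$. Let $\Theta_t(O)$ be the trace of $e^{-H_t}$ with Dirichlet conditions on $O$, multiplied by $2^{-8n}(2\pi)^{\nu/2}t^{3\nu/4}$. For $R\geq1$ we obtain
\[ \lim_{t\to0}\Theta_t(|u|<R)=\int_{|u|<R}e^{-V_0}\,,\qquad
\limsup_{t\to0}\Theta_t(|u|>R)\leq CR^{\nu-2r}\,. \]
The second estimate follows from (\ref{GT}) and (\ref{tail}), because (\ref{key}) gives $H_t\geq c(-\frac12t^{3/2}\Delta_u+V_s)-Ct$.

Choose smooth real functions with $\chi_1^2+\chi_2^2=1$, supported in $|u|<2R$ and $|u|>R$ respectively. The localization formula
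\[ H_t=\chi_1H_t\chi_1+\chi_2H_t\chi_2-\frac12t^{3/2}\left(|\nabla\chi_1|^2+|\nabla\chi_2|^2\right) \]
and the min-max principle yield
\[ \Theta_t(|u|<R)\leq\Theta_t(\E)\leq e^{Ct^{3/2}}\left[\Theta_t(|u|<2R)+\Theta_t(|u|>R)\right]. \]
Letting first $t\to0$ and then $R\to\infty$ we get $\Theta_t(\E)\to J$, that is,
\begin{equation}
\Tr e^{-tH}\sim2^{8n}(2\pi)^{-\nu/2}J\;t^{-3\nu/4}\,.
\end{equation}
Karamata's Tauberian theorem turns this into (\ref{weyl}), and iv) is proved. Comparison with an oscillator in $\nu$ variables gives only $\mathcal{N}(\lambda)=O(\lambda^\nu)$.

\section{Conclusions}

We have determined when the regularized potential of a Supermembrane on a flat torus is free of string-like spikes. In the Coulomb gauge two independent winding vectors suffice, both for the $SU(N)$ model with irreducible background matrices and for every analytic mode truncation, and one does not. With three, the mode truncation needs no gauge condition. The spectrum is then discrete in any genus. This contains the genus two sector of \cite{BR1} and the sectors of \cite{BR2}, as well as sectors with no minimal immersion or with no central charge.

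For a common truncation of bosons and fermions in positive genus, the spectrum is discrete whatever the winding. With Laplace eigenfunctions and a large enough cutoff, the number of eigenvalues grows as $\lambda^{3\nu/4}$, with a coefficient which for a given $\E$ does not depend on the winding. We have not obtained the corresponding asymptotics for the $SU(N)$ model.

None of these statements concerns the unregularized theory. The confinement found in section 5 is present without any winding, and the bound (\ref{quad}) degenerates as the cutoff is removed. Discreteness in the continuum, conjectured in \cite{BGR3}, would therefore need an argument of another kind, and it remains open.

\end{document}
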